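\documentclass{gtart}

\usepackage{amsmath, amssymb}
\usepackage[inner=30mm, outer=30mm, textheight=225mm]{geometry}

\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\HH{\mathbb{H}}
\def\D{\mathfrak{D}}
\def\tree{\mathfrak{T}}
\def\tri{\mathcal{T}}
\def\Mt{\widetilde{M}}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}

\begin{document}
\title{Shears and ideal points of the deformation variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be an ideally triangulated 3--manifold with torus cusps. Tillmann attaches an action of $\pi_1(M)$ on an $\RR$--tree to each ideal point of the deformation variety, and shows that it is non-trivial if a certain linear functional on the peripheral subgroups is non-zero. In particular, a non-compact spun-normal surface arising from an ideal point reduces to an essential surface. A short proof of this theorem is given. It uses only the edges of the triangulation and three distance computations in upper half-space.
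\end{abstract}

\maketitle


\section{Introduction}

Let $\overline{M}$ be a compact, connected, orientable 3--manifold bounded by one or more tori, and let $\tri$ be an ideal triangulation of its interior $M.$ The solutions of Thurston's gluing equations form the deformation variety $\D(\tri),$ and its logarithmic limit set is denoted $\D_\infty(\tri).$ Building on ideas of Thurston and Yoshida \cite{y}, Tillmann \cite{defo} associates to each $\xi\in\D_\infty(\tri)$ a vector $N=N(\xi)$ of quadrilateral coordinates. This determines a measured singular foliation of $M,$ and an action of $\pi_1(M)$ on the dual $\RR$--tree $\tree_N$ with translation length function $l_N.$ The behaviour of the foliation at the cusps is recorded by a functional $\nu_N$ on the peripheral subgroups. When the coordinate ratios of $\xi$ are rational, a multiple of $N$ is the coordinate of a 2--sided spun-normal surface $S(\xi).$

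\subsection{The criterion for non-trivial actions}

An action on a tree is \emph{non-trivial} if it has no global fixed point. A surface is \emph{non-trivial} if some sequence of compressions, followed by the deletion of components, turns it into an essential surface. The purpose of this paper is a short proof of the main theorem of \cite{defo}.

\begin{thm}[\cite{defo}, Theorem 1.1]\label{thm:main}
Suppose that $M$ is irreducible. Let $\xi\in\D_\infty(\tri)$ and $N=N(\xi).$
\begin{enumerate}
\item If there is a peripheral $\gamma\in\pi_1(M)$ with $\nu_N(\gamma)\neq 0,$ then $\pi_1(M)$ acts non-trivially on $\tree_N.$
\item If the coordinate ratios of $\xi$ are rational and $S(\xi)$ is not compact, then $S(\xi)$ is a non-trivial surface.
\end{enumerate}
\end{thm}

The idea is the following. The transverse measure makes each edge of the triangulation a copy of $\RR.$ Stretch it by the rate of degeneration and lay it along the corresponding geodesic in $\HH^3.$ Points on two edges which are joined by a leaf then have images whose distance is negligible compared with the stretch factor. Since the measure of any path is realised by travelling along edges and leaves, $l_N$ is an upper bound for the rescaled hyperbolic translation lengths. For a peripheral element, these converge to $|\nu_N(\gamma)|.$

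\subsection{Relationship with earlier proofs}

The upper bound just mentioned is due to Tillmann (\cite{defo}, Proposition 6.6). It is obtained there by constructing a geodesic spine in each hyperbolic tetrahedron, proving that these spines are uniformly dense, with separate arguments for the tetrahedra which degenerate and those which do not, and passing to Gromov--Hausdorff limits. All of this is replaced here by Lemma~\ref{lem:three}. The statement about surfaces is then deduced by pushing loops off surfaces. The proof of Theorem~\ref{thm:main} involves no limits of spaces or characters, no valuations and no algebraic curves, and it does not even use that $\tree_N$ is a tree. Only definitions are taken from \cite{defo}.

Dunfield and Garoufalidis \cite{dg} show that reducing $S(\xi)$ preserves its boundary slopes, and Segerman \cite{se1} compares $S(\xi)$ with Yoshida's surface; both rely on \cite{defo} for non-triviality. A different route is indicated in Segerman \cite{se2}, \S\S 2 and 6, where tetrahedra with shapes in $\CC((\zeta))$ are mapped into the Bruhat--Tits tree. To reach Theorem~\ref{thm:main} in that way, one has to realise $\xi$ by a valuation, which is not discrete if $\xi$ is irrational, and to construct the tree of the valued field. The argument below works directly with a sequence that defines $\xi.$

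Its model is two--dimensional. Replacing a path by pieces of geodesics and horocycles is the standard way to compare length with the measure of the horocyclic foliation of a hyperbolic surface; see Thurston \cite{th} and Papadopoulos \cite{pa}, and Bonahon \cite{bo} for shear coordinates on pleated surfaces. The combinatorial shears used below are the \emph{shifts} of \cite{dg}. The modifications of surfaces in Section~\ref{sec:surfaces} are those of the Stallings construction \cite{sh}.

\subsection{Relationship with the character variety}

A second result of \cite{defo} (Theorem 1.2) concerns arbitrary elements of $\pi_1(M).$ It is derived from the same bound in Section~\ref{sec:characters}, under the assumption that some trace grows like a positive power of the largest shape parameter. In \cite{defo} the trace is only assumed to be unbounded. The two assumptions agree at an ideal point of a curve. For arbitrary sequences, unboundedness does not suffice, as is shown in Section~\ref{sec:whitehead} using the Whitehead link. Neither of these sections is needed for Theorem~\ref{thm:main}.


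\section{The deformation variety and the leaf space}
\label{sec:defs}

This section recalls the objects that appear in Theorem~\ref{thm:main}. The triangulation is lifted to the universal cover $\Mt.$ The metric on $\HH^3=\CC\times(0,\infty)$ is denoted $d,$ and $l_\HH(A)=\inf_p d(p,Ap)$ is the translation length of an isometry $A.$

\subsection{Shapes and ideal points}

Cross ratios are normalised by $(\infty,0;1,z)=z.$ An ideal hyperbolic tetrahedron with vertices $a,b,c,d$ has the shape parameters
$$z=(a,b;c,d),\qquad z'=(a,c;d,b)=\frac{1}{1-z},\qquad z''=(a,d;b,c)=\frac{z-1}{z}.$$
A point $Z\in\D(\tri)\subset(\CC\setminus\{0\})^{3n}$ assigns such a triple to each of the $n$ tetrahedra of $\tri,$ so that the parameters around each edge have product one. It determines a representation $\rho_Z\colon\pi_1(M)\to PSL_2(\CC)$ and a $\rho_Z$--equivariant map $D_Z$ from the ideal vertices of $\Mt$ to $\CC\cup\{\infty\},$ which takes the vertices of each tetrahedron to four distinct points with the prescribed cross ratios (\cite{y}, \S 5, or \cite{dg}, \S 3). In particular, each tetrahedron of $\Mt$ has four distinct vertices, and its edges and faces will be named by their vertices.

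An ideal point $\xi\in\D_\infty(\tri)$ is a unit vector of the form
$$\xi=\lim_{i\to\infty}u_i\log|Z_i|,\qquad\text{where } Z_i\in\D(\tri)\text{ and } u_i=\big(1+\|\log|Z_i|\,\|^2\big)^{-1/2}.$$
Here $\log|\cdot|$ is applied to each coordinate. One writes $Z_i\to\xi.$ Note that $u_i\to0.$ The maps $\rho_{Z_i}$ and $D_{Z_i}$ are abbreviated to $\rho_i$ and $D_i.$

The relations between $z,z',z''$ force each coordinate triple of $\xi$ to be a cyclic permutation of $(0,x,-x)$ with $x\ge0.$ It can therefore be written uniquely as $(q''-q',\,q-q'',\,q'-q),$ where $q,q',q''$ are non-negative and at most one of them is non-zero. These numbers are the coordinates of $N=N(\xi).$ They are the weights $q=q_{ab|cd},$ $q'=q_{ac|bd}$ and $q''=q_{ad|bc}$ of the three quadrilateral types, indexed by the way they partition the vertices. So by definition,
\begin{equation}\label{eq:shear}
\lim_{i\to\infty}u_i\log\big|(D_ia,D_ib;D_ic,D_id)\big|=q_{ad|bc}-q_{ac|bd}.
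\end{equation}
This holds for every ordering of the vertices, since both sides are invariant under double transpositions and change sign when $c$ and $d$ are exchanged.

\subsection{Holonomies}

Let $\gamma$ be peripheral. Its holonomy is a monomial $\mu_Z(\gamma)=\pm Z^{g}$ in the shape parameters, with exponent vector $g\in\mathbb{Z}^{3n},$ and is the square of an eigenvalue of $\rho_Z(\gamma)$ (see \cite{nz}). Hence $l_\HH(\rho_Z(\gamma))=\big|\,g\cdot\log|Z|\,\big|.$ The number $\nu_N(\gamma)$ is defined by replacing each factor $z,$ $z',$ $z''$ of the monomial by $q''-q',$ $q-q'',$ $q'-q$ respectively, and adding. In other words $\nu_N(\gamma)=g\cdot\xi,$ and so
\begin{equation}\label{eq:nu}
\lim_{i\to\infty}u_i\,l_\HH(\rho_i(\gamma))=|\nu_N(\gamma)|.
\end{equation}

\subsection{The leaf space}

The \emph{dual spine} of a tetrahedron $\sigma=abcd$ in $\Mt$ is a metric tree $Y_\sigma$ with four ends labelled $a,b,c,d.$ If $q_{ab|cd}>0,$ it is an interval of that length, with the rays to $a$ and $b$ attached at one endpoint and the rays to $c$ and $d$ at the other; similarly for the other two types. If all three weights vanish, the interval is a point. Any two points of $Y_\sigma$ lie on a line joining two of its ends.

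The leaves of the foliation of $\sigma$ are the fibres of a map $\sigma\to Y_\sigma.$ This takes the edge $ab$ homeomorphically onto the line from $a$ to $b,$ and the face $abc$ onto the tripod with ends $a,b,c.$ On a face shared by two tetrahedra, the two maps agree under the label preserving isometry of the tripods. The transverse measure of a path in $\sigma$ is the length of its image in $Y_\sigma.$ The least measure of a path from $x$ to $y$ in $\sigma$ is thus the distance between their images, and is denoted $d_\sigma(x,y).$

A \emph{chain} is a sequence $x_0,\ldots,x_k$ in $\Mt$ together with tetrahedra $\sigma_j$ containing $x_{j-1}$ and $x_j.$ Its \emph{length} is $\sum_j d_{\sigma_j}(x_{j-1},x_j).$ The infimum of the measures of the paths between two points is the infimum of the lengths of the chains between them. This is a pseudo-metric on $\Mt,$ and $\tree_N$ is the associated metric space. Hence
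\begin{equation}\label{eq:chains}
l_N(\gamma)=\inf\{\text{lengths of chains } x_0,\ldots,x_k \text{ with } x_k=\gamma x_0\}.
\end{equation}
It suffices to consider chains whose points lie on edges. Indeed, each $x_j$ can be moved along its leaf to an edge of the smallest simplex containing it, with $x_0$ and $x_k$ moved equivariantly, and this does not alter the length.

\subsection{Spun-normal surfaces}
\label{sec:spun}

Suppose that $rN$ is integral for some $r>0.$ Subdivide each $Y_\sigma$ into segments of length $1/r,$ so that the branch points are vertices. The leaves over the midpoints of the segments descend to a surface $\widehat{S}\subset M$ with quadrilateral coordinate $rN.$ Deleting its vertex linking tori leaves the spun-normal surface $S$ with this coordinate, and $S=S(\xi)$ for the least $r$ making $S$ 2--sided.

The following description of the ends of an arbitrary spun-normal surface is standard (\cite{part1}, \S\S 1 and 3; see also \cite{dg}, \S\S 2 and 3). The surface $S$ is the interior of a compact, properly embedded surface in $\overline{M}.$ On each boundary torus, its boundary is a possibly empty family of parallel essential curves. When these are oriented coherently, their intersection number with a class $\gamma$ on the torus is $\pm r\nu_N(\gamma).$ Consequently:
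\begin{equation}\label{eq:compact}
S\text{ is compact if and only if }\nu_N(\gamma)=0\text{ for all peripheral }\gamma.
\end{equation}


\section{Translation length functions}
\label{sec:lengths}

The first part of Theorem~\ref{thm:main} is proved in this section. Fix any sequence $Z_i\to\xi.$

\subsection{Developing the edges}

Let $F=abc$ be a face in $\Mt,$ and let $x$ be a point on its edge $ab.$ The \emph{height} $h$ of $x$ in $F$ is the signed distance from the centre of the tripod of $F$ to the image of $x,$ counted positively towards $a.$ On the geodesic joining $D_ia$ and $D_ib,$ start at the foot of the perpendicular from $D_ic$ and travel the signed distance $h/u_i$ towards $D_ia.$ Denote the resulting point by $P_i(x,F).$ It does not change if $a$ and $b$ are exchanged, and
\begin{equation}\label{eq:equiv}
P_i(\gamma x,\gamma F)=\rho_i(\gamma)P_i(x,F)\qquad\text{for all }\gamma\in\pi_1(M).
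\end{equation}

\begin{lem}\label{lem:three}
Let $F$ be a face of the tetrahedron $\sigma,$ and let $x$ lie on an edge $e$ of $F.$
\begin{enumerate}
\item If $y\in e,$ then $u_i\,d\big(P_i(x,F),P_i(y,F)\big)=d_\sigma(x,y).$
\item If $y$ lies on another edge of $F$ and $d_\sigma(x,y)=0,$ then $d\big(P_i(x,F),P_i(y,F)\big)\le1.$
\item If $F'$ is the other face of $\sigma$ containing $e,$ then $u_i\,d\big(P_i(x,F),P_i(x,F')\big)\to0.$
\end{enumerate}
\end{lem}

\begin{proof}
Write $e=ab,$ $F=abc$ and $\sigma=abcd,$ and let $h$ be the height of $x$ in $F.$ Choose coordinates on $\HH^3$ in which $D_i$ takes $a,b,c,d$ to $\infty,0,1,z_i.$ Then
$$P_i(x,F)=(0,e^{h/u_i}),$$
and (1) is immediate.

For (2), label the vertices so that $y\in ac.$ In the tripod, the lines $ab$ and $ac$ meet in the ray from the centre to $a.$ So $h\ge0,$ and $y$ also has height $h.$ Thus $P_i(y,F)=(1,e^{h/u_i}),$ and the horizontal segment between the two points has length $e^{-h/u_i}\le1.$

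For (3), put $s=q_{ad|bc}-q_{ac|bd}.$ In $Y_\sigma,$ the centre of the tripod $abd$ is reached from the centre of $abc$ by travelling the signed distance $s$ towards $a.$ So $x$ has height $h-s$ in $F'.$ The perpendicular from $z_i$ has its foot at $(0,|z_i|),$ whence $P_i(x,F')=(0,|z_i|\,e^{(h-s)/u_i}).$ The quantity in (3) is therefore $\big|u_i\log|z_i|-s\big|,$ which tends to zero by (\ref{eq:shear}).
\end{proof}

\subsection{The length inequality}

\begin{pro}\label{pro:length}
Every $\gamma\in\pi_1(M)$ satisfies $\limsup_{i\to\infty}u_i\,l_\HH(\rho_i(\gamma))\le l_N(\gamma).$
\end{pro}

\begin{proof}
Given points $x,y$ on edges of $\Mt,$ choose faces $F\ni x$ and $G\ni y,$ and put
$$\delta(x,y)=\limsup_{i\to\infty}u_i\,d\big(P_i(x,F),P_i(y,G)\big)\in[0,\infty].$$
Applying part (3) of the lemma to successive tetrahedra around an edge shows that this does not depend on $F$ and $G.$ Hence $\delta$ satisfies the triangle inequality.

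It is claimed that $\delta(x,y)\le d_\sigma(x,y)$ whenever $x$ and $y$ lie on edges of $\sigma.$ First assume that $d_\sigma(x,y)=0.$ If the two points lie in a common face of $\sigma,$ then $\delta(x,y)=0$ by (1) or (2), since $u_i\to0.$ Otherwise they lie on opposite edges $ab$ and $cd.$ In $Y_\sigma,$ the line $ab$ is covered by the lines $ac$ and $bc.$ So some point on the edge $ac$ or $bc$ has the same image as $x$ and $y.$ It shares a face with each of them, and again $\delta(x,y)=0.$ In general, the images of $x$ and $y$ lie on a line, so there are points $x',y'$ on a single edge with $d_\sigma(x,x')=d_\sigma(y,y')=0.$ Then (1) gives
$$\delta(x,y)\le\delta(x',y')=d_\sigma(x',y')=d_\sigma(x,y),$$
which proves the claim.

Now let $x_0,\ldots,x_k=\gamma x_0$ be a chain of points on edges. By (\ref{eq:equiv}) and the claim,
$$\limsup_{i\to\infty}u_i\,l_\HH(\rho_i(\gamma))\le\delta(x_0,\gamma x_0)\le\sum_{j=1}^k d_{\sigma_j}(x_{j-1},x_j).$$
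The proposition follows from (\ref{eq:chains}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Proposition~\ref{pro:length} and (\ref{eq:nu}) give $l_N(\gamma)\ge|\nu_N(\gamma)|>0.$ So $\gamma$ fixes no point of $\tree_N.$
\end{proof}


\section{Dual surfaces}
\label{sec:surfaces}

In this section, $M$ is irreducible, $\xi$ has rational coordinate ratios and $S=S(\xi).$ As in \cite{sh, defo}, a surface is \emph{essential} if it is non-empty and 2--sided, and each component is $\pi_1$--injective and is neither a sphere nor boundary parallel.

Compress $S$ until no further compression is possible. This takes finitely many steps, and by the loop theorem all components of the result are $\pi_1$--injective (see \cite{sh}, \S 2.4). Delete the spheres and the boundary parallel components, and denote the remaining surface by $S'.$ It is either essential or empty.

\begin{lem}\label{lem:avoid}
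If the conjugacy class of $\gamma$ is represented by a loop disjoint from $S',$ then $l_N(\gamma)=0.$
\end{lem}

\begin{proof}
The loop is first homotoped off the deleted components. Each such component $R$ is the frontier of a ball or of a product region. Every arc of the loop in this region with endpoints on $R$ can be homotoped into $R$ relative to its endpoints, and then pushed slightly out of the region. The new arcs run close to $R,$ so they meet no other component. The deleted components can therefore be treated one at a time.

Next, undo the compressions in reverse order. Up to isotopy, each is undone by attaching an arbitrarily thin tube along an arc, and a loop in general position misses this arc. So the loop can be made disjoint from $S.$ It then meets only finitely many of the vertex linking tori in $\widehat{S}.$ Each of them cuts off a product end of $M,$ so the argument of the first paragraph makes the loop disjoint from $\widehat{S}.$

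Lift the loop to a path from $x_0$ to $\gamma x_0$ in $\Mt,$ and cut it at points $x_j$ into subpaths lying in tetrahedra $\sigma_j.$ The image of the $j$--th subpath in the subdivided spine $Y_{\sigma_j}$ contains no midpoint of a segment. Hence the images of $x_{j-1}$ and $x_j$ have the same nearest vertex. Move each $x_j,$ within the smallest simplex containing it, to a point over this nearest vertex, treating the two endpoints equivariantly. The result is a chain of length zero, and $l_N(\gamma)=0$ by (\ref{eq:chains}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Since $S$ is not compact, (\ref{eq:compact}) provides a peripheral $\gamma$ with $\nu_N(\gamma)\ne0.$ Then $l_N(\gamma)>0,$ as was shown in the proof of the first part. By Lemma~\ref{lem:avoid}, $S'$ is not empty. So $S'$ is essential.
\end{proof}


\section{Ideal points of the character variety}
\label{sec:characters}

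Write $\chi_Z(\gamma)=(\tr\rho_Z(\gamma))^2.$ This is a regular function on $\D(\tri).$ A surface is \emph{weakly dual} to an ideal point of a curve in the $PSL_2(\CC)$--character variety if it reduces to an essential surface which, up to parallel copies of components, is associated to that point by the Culler--Shalen construction.

\begin{cor}\label{cor:characters}
Let $Z_i\to\xi$ and $N=N(\xi),$ and assume that some $\gamma\in\pi_1(M)$ satisfies
\begin{equation}\label{eq:growth}
\limsup_{i\to\infty}u_i\log|\chi_{Z_i}(\gamma)|>0.
\end{equation}
Then $l_N(\gamma)>0,$ so the action on $\tree_N$ is non-trivial. If in addition $M$ is irreducible and $\xi$ has rational coordinate ratios, then $S(\xi)$ is non-trivial and weakly dual to an ideal point of a curve in the character variety.
\end{cor}

If the $Z_i$ lie on a curve and tend to one ideal point of its smooth completion, then (\ref{eq:growth}) just says that $\chi(\gamma)$ has a pole at that point.

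\begin{proof}
One has $|\tr A|^2\le4e^{l_\HH(A)}$ for every $A\in PSL_2(\CC).$ By Proposition~\ref{pro:length}, the left hand side $t$ of (\ref{eq:growth}) is thus at most $l_N(\gamma).$ Together with Lemma~\ref{lem:avoid}, this proves everything except the duality, for which the usual arguments now apply.

Let $V\subset(\CC\setminus\{0\})^{3n+1}$ be the graph of $\chi(\gamma)$ over the set where it is non-zero. The cone over the logarithmic limit set of $V$ contains $(\xi,t),$ and it is a finite union of rational polyhedral cones \cite{be, bg}. It therefore contains a point $(\xi,t')$ with $t'>0$ and rational coordinate ratios. Every rational point in the logarithmic limit set of a variety lies in the logarithmic limit set of a curve in that variety (\cite{slopes}, Lemma 6). This gives a curve in $\D(\tri)$ with an ideal point $p,$ such that $\chi(\gamma)$ has a pole at $p$ and sequences tending to $p$ converge to $\xi.$ The image of $p$ is an ideal point of a curve of characters. Associated to it is an action without inversions on a simplicial tree $\tree_p,$ in which an element $\beta$ fixes a vertex if and only if $\chi(\beta)$ has no pole at $p$ (see \cite{cs, bz}).

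If $\beta$ is carried by a component of $M\setminus S',$ then $l_N(\beta)=0$ by Lemma~\ref{lem:avoid}. The first paragraph, applied to a sequence tending to $p,$ shows that $\chi(\beta)$ has no pole at $p.$ A finitely generated group in which every element fixes a vertex has a common fixed vertex (\cite{serre}, I.6.5). So there is an equivariant map $\Mt\to\tree_p$ which sends each component of the complement of a lifted bicollar of $S'$ to a vertex, and each fibre of the bicollar linearly onto a possibly degenerate segment. The preimage of the midpoints of the edges descends to a union of parallel copies of components of $S'.$ It is non-empty because $\gamma$ fixes no vertex, and hence is an essential surface associated to the ideal point.
\end{proof}


\section{The Whitehead link}
\label{sec:whitehead}

The following example shows that (\ref{eq:growth}) cannot be weakened to the unboundedness of $\chi_{Z_i}(\gamma).$

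Let $M$ be the complement of the Whitehead link, with its standard triangulation $\tri.$ It is shown in \cite{whl} that $\D(\tri)$ is an irreducible surface, and that both compact and non-compact surfaces $S(\xi)$ occur. The tropical variety of an irreducible variety is pure and connected in codimension one \cite{bg, bjsst}. So $\D_\infty(\tri)$ is a connected, finite union of rational arcs. By (\ref{eq:compact}), the ideal points with $\nu_N\equiv0$ form a non-empty, proper, closed subset. Let $\xi$ be a point in the frontier of this subset. Then there are an arc containing $\xi$ and a peripheral element $\gamma$ such that the rational linear function $\nu_N(\gamma)$ vanishes at $\xi,$ but not identically on the arc. Hence $\xi$ has rational coordinate ratios, and is the limit of ideal points $\xi_k$ with $\nu_{N(\xi_k)}(\gamma)\neq0.$

By (\ref{eq:nu}), $|\chi(\gamma)|$ tends to infinity along every sequence converging to $\xi_k.$ A diagonal choice gives a sequence $Z_k\to\xi$ with $|\chi_{Z_k}(\gamma)|\to\infty.$ On the other hand, $S(\xi)$ is closed, and the complement of a 2--bridge link contains no closed essential surface \cite{gl, fh}. So $S(\xi)$ is trivial. Then $S'$ is empty, and $l_{N(\xi)}$ vanishes identically by Lemma~\ref{lem:avoid}.


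\end{document}
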